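\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{aronson}{Aronson's theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Heat kernel bounds and strong ellipticity:\\
a short proof of Robinson's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robinson proved that a divergence form operator on $\R^d$ with locally
bounded measurable coefficients is strongly elliptic if and only if its
semigroup is conservative and its heat kernel has two-sided Gaussian bounds.
One direction is Aronson's classical theorem. We prove the other in a few
lines, from a formula that expresses the coefficients as a positive linear
function of the heat kernel. The same computation gives Robinson's general
version, for relaxed forms and non-Gaussian profiles. It also shows that two
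of his three hypotheses can be dropped: the upper kernel bound alone implies
both ellipticity bounds.
\end{abstract}

\section{The theorem}

Let $C=(c_{ij})$ be a real symmetric matrix of locally bounded measurable
functions on $\R^d$, with $C\ge0$ almost everywhere. It is \emph{strongly
elliptic} if $\mu I\le C\le\lambda I$ almost everywhere for some
$\mu,\lambda\in(0,\infty)$. On the complex space $L_2(\R^d)$, with
$(u,v)=\int\bar u\,v$, consider the form
\[
 h(u)=\int_{\R^d}\overline{\nabla u}\cdot C\,\nabla u ,
\]
defined on the compactly supported functions in $W^{1,2}(\R^d)$.

The form need not be closable. Its \emph{relaxation} $h_0$ is the largest
closed nonnegative form with $D(h)\subseteq D(h_0)$ and $h_0\le h$ on $D(h)$.
If $h$ is closable, then $h_0$ is its closure \cite{Sim}. Let $H$ be the
self-adjoint operator of $h_0$, let $S_t=e^{-tH}$, and let $K_t$ be the kernel
of $S_t$. The semigroup $S$ is submarkovian, and it is called
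\emph{conservative} if $S_t\one=\one$ for all $t>0$. A bound on $K_t$ means
that $K_t$ is a function satisfying that bound for almost all $(x,y)$. Put
$G_{b,t}(x)=t^{-d/2}e^{-b|x|^2/t}$.

\begin{theorem}
The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] $C$ is strongly elliptic.

\item[\rm(b)] $h$ is closable, $S$ is conservative, and there are
$a,a',b,b'>0$ such that
\begin{equation}\label{gauss}
 a'\,G_{b',t}(x-y)\le K_t(x,y)\le a\,G_{b,t}(x-y)\qquad\text{for all }t>0 .
\end{equation}

\item[\rm(c)] $S$ is conservative, and there are bounded functions
$\rho,\sigma\ge0$ with $\int_0^\infty r^{(d+1)/2}\rho(r)\,dr>0$ and
$\int_0^\infty r^{(d+1)/2}\sigma(r)\,dr<\infty$ such that, for all small $t>0$,
\[
 t^{-d/2}\rho(|x-y|^2/t)\le K_t(x,y)\le t^{-d/2}\sigma(|x-y|^2/t).
\]

\item[\rm(d)] There is a radial function $s\ge0$ on $\R^d$ with
$\int(1+|z|^2)\,s(z)\,dz<\infty$ such that, for all small $t>0$,
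\[
 0\le K_t(x,y)\le t^{-d/2}\,s\big((y-x)/\sqrt t\,\big).
\]
\end{itemize}
\end{theorem}

The inequality $K_t\ge0$ in (d) is automatic. It is listed so that (d) contains
every property of the kernel that the proof uses.

\paragraph{Previous results.}
The implication (a)$\Rightarrow$(b) is classical, and the bounds \eqref{gauss}
are due to Aronson \cite{Aro}. For bounded coefficients the converse was proved
by ter Elst, Robinson and Zhu \cite{ERZ}. They adapted an argument of Carlen,
Kusuoka and Stroock \cite{CKS} to derive $C\ge\mu I$ from the lower kernel
bound. Robinson extended their method to locally bounded coefficients. The
equivalence (a)$\Leftrightarrow$(b) is his main theorem
\cite[Theorem 1.1]{Rob}, and (a)$\Leftrightarrow$(c) is its general version
\cite[Theorem 2.1]{Rob}. In Sections 3 and 4 of \cite{Rob} he replaced
conservativeness by growth conditions on $C$ of Tikhonov or T\"acklind type.
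I know of no simpler proof of these equivalences in the literature.

In the general theory of regular Dirichlet forms, a near-diagonal
\emph{lower} bound is known to imply, under suitable structural assumptions,
conservativeness \cite[Proposition 3.2]{CKW} and the upper bound \cite{LS}.
Such results can be added to Robinson's argument to weaken its hypotheses, but
they do not replace that argument.

\paragraph{What is new.}
Section \ref{sec:formula} proves (b)$\Rightarrow$(a), obtaining both
ellipticity bounds at once from formula \eqref{main}. Section \ref{sec:upper}
proves (d)$\Rightarrow$(a). This implication contains both of Robinson's
converses, and assumes no conservativeness, no lower kernel bound, no
closability and no growth condition. I have not found it in the literature.
Both proofs use only the spectral theorem and elementary integration.
Aronson's theorem is quoted, as it is in \cite{Rob}, and is used only for the
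classical direction (a)$\Rightarrow$(b).

\section{A formula for the coefficients}\label{sec:formula}

Fix a unit vector $\theta\in\R^d$ and a function
$0\le\varphi\in C_c^\infty(\R^d)$ with $\|\varphi\|_2=1$. Put
\[
 q=\int(\theta\cdot C\theta)\,\varphi^2,\qquad
 \varphi_k(x)=e^{ik\theta\cdot x}\varphi(x)\quad(k>0).
\]
A bound $q\ge\mu$ or $q\le\lambda$, valid for all $\theta$ and $\varphi$, gives
$C\ge\mu I$ or $C\le\lambda I$ almost everywhere: let $\varphi^2$ run through
an approximate identity at a Lebesgue point of $C$. So it suffices to
estimate $q$.

We use three facts. First, $(1-e^{-tr})/t\uparrow r$ as $t\downarrow0$ for each
$r\ge0$. Hence, by the spectral theorem,
\begin{equation}\label{spec}
 \frac{1-(u,S_tu)}{t}\;\uparrow\;h_0(u)\quad\text{as }t\downarrow0,
 \qquad\text{for }u\in D(h_0),\ \|u\|_2=1 .
\end{equation}
Second, $\nabla\varphi_k=e^{ik\theta\cdot x}(\nabla\varphi+ik\varphi\,\theta)$.
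Since $\varphi$ is real and $C$ is real symmetric, the cross terms in
$h(\varphi_k)$ cancel, and
\begin{equation}\label{form}
 h(\varphi_k)=h(\varphi)+k^2q .
\end{equation}
Third, suppose that $K_t$ is a nonnegative locally integrable function, as it
is under (b), (c) or (d). The number $(\varphi_k,S_t\varphi_k)$ is real, so we
may replace $e^{ik\theta\cdot(y-x)}$ by its real part in the integral that
represents it. Thus
\begin{equation}\label{kern}
 (\varphi,S_t\varphi)-(\varphi_k,S_t\varphi_k)
 =\iint\big(1-\cos(k\theta\cdot(y-x))\big)\,
   \varphi(x)\varphi(y)\,K_t(x,y)\,dx\,dy .
\end{equation}

Now suppose that $h$ is closable. Then $q=h_0(\varphi_1)-h_0(\varphi)$ by
\eqref{form}. Apply \eqref{spec} to $\varphi_1$ and to $\varphi$, subtract, and
use \eqref{kern}. The result is
\begin{equation}\label{main}
 \boxed{\;\int(\theta\cdot C\theta)\,\varphi^2
 =\lim_{t\downarrow0}\frac1t\iint\big(1-\cos(\theta\cdot(y-x))\big)\,
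   \varphi(x)\varphi(y)\,K_t(x,y)\,dx\,dy .\;}
\end{equation}

\begin{proof}[Proof of {\rm(b)$\Rightarrow$(a)}]
The factor multiplying $K_t$ in \eqref{main} is nonnegative, so we may insert
both bounds \eqref{gauss}. The function $G_{b,t}(x-y)$ is $(\pi/b)^{d/2}$ times
the heat kernel of the constant matrix $(4b)^{-1}I$. By \eqref{main} for that
matrix, the limit with $G_{b,t}$ in place of $K_t$ equals
$(\pi/b)^{d/2}(4b)^{-1}$. The same holds for $b'$. Therefore
\[
 \frac{a'}{4b'}\Big(\frac{\pi}{b'}\Big)^{d/2}\le q\le
 \frac{a}{4b}\Big(\frac{\pi}{b}\Big)^{d/2}.\qedhere
\]
\end{proof}

This proves the converse in Robinson's main theorem. Conservativeness was not
used.

\section{The upper bound alone suffices}\label{sec:upper}

\begin{proof}[Proof of {\rm(d)$\Rightarrow$(a)}]
For small $t>0$ put
\[
 p_t(z)=t^{d/2}\int K_t(x,x+\sqrt t\,z)\,\varphi(x)\,\varphi(x+\sqrt t\,z)\,dx .
\]
By the Cauchy--Schwarz inequality,
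$\int\varphi(x)\varphi(x+\sqrt t\,z)\,dx\le1$. So (d) gives $0\le p_t\le s$
almost everywhere. The substitution $y=x+\sqrt t\,z$ gives
$\int p_t=(\varphi,S_t\varphi)$ and turns \eqref{kern} into
\begin{equation}\label{scaled}
 (\varphi,S_t\varphi)-(\varphi_k,S_t\varphi_k)
 =\int\big(1-\cos(k\sqrt t\,\theta\cdot z)\big)\,p_t(z)\,dz .
\end{equation}

\medskip\noindent\emph{Lower bound: take $k=t^{-1/2}$.}
As $\mu\downarrow0$, the sets $E_\mu=\{z:1-\cos(\theta\cdot z)<2\mu\}$ decrease
to a countable union of hyperplanes, which is a null set. Since $s$ is
integrable, we can fix $\mu>0$ with $\int_{E_\mu}s\le\frac12$. Since $s$ is
radial, the same $\mu$ works for every $\theta$.

Use in turn \eqref{form}; then $h\ge h_0$ and \eqref{spec}; then
$1\ge(\varphi,S_t\varphi)$ and \eqref{scaled}; and finally $0\le p_t\le s$.
This gives
\begin{align*}
 t\,h(\varphi)+q=t\,h(\varphi_k)
 &\ge1-(\varphi_k,S_t\varphi_k)
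 \ge\int\big(1-\cos(\theta\cdot z)\big)\,p_t(z)\,dz\\
 &\ge2\mu\int_{\R^d\setminus E_\mu}p_t
 \ge2\mu\Big((\varphi,S_t\varphi)-\frac12\Big).
\end{align*}
As $t\downarrow0$ we have $(\varphi,S_t\varphi)\to1$, so $q\ge\mu$. Hence
$C\ge\mu I$ almost everywhere.

\medskip\noindent\emph{Closability.}
Suppose that $u_n\in D(h)$, and that $u_n\to0$ and $C^{1/2}\nabla u_n\to F$ in
$L_2$. We have just shown that $C^{-1/2}$ is bounded, so
$\nabla u_n\to C^{-1/2}F$ in $L_2$. But $\nabla u_n\to0$ as distributions, so
$F=0$. Thus $h(u)=\|C^{1/2}\nabla u\|_2^2$ is closable.

\medskip\noindent\emph{Upper bound: take $k=1$.}
Formula \eqref{main} now applies. Since $1-\cos r\le r^2/2$ and
$0\le p_t\le s$,
\begin{equation}\label{upper}
 q=\lim_{t\downarrow0}\int\frac{1-\cos(\sqrt t\,\theta\cdot z)}{t}\,p_t(z)\,dz
 \le\frac12\int(\theta\cdot z)^2s(z)\,dz
 =\frac1{2d}\int|z|^2s(z)\,dz=:\lambda .
\end{equation}
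Hence $C\le\lambda I$ almost everywhere.
\end{proof}

\section{The remaining implications}

\noindent\textbf{(b)$\Rightarrow$(c).} Take $\rho(r)=a'e^{-b'r}$ and
$\sigma(r)=ae^{-br}$.

\medskip\noindent\textbf{(c)$\Rightarrow$(d).} Take $s(z)=\sigma(|z|^2)$. In
polar coordinates, $\int(1+|z|^2)s(z)\,dz$ is a constant multiple of
$\int_0^\infty(1+r)\,r^{d/2-1}\sigma(r)\,dr$. The integral over $(0,1)$ is
finite because $\sigma$ is bounded. The integral over $(1,\infty)$ is finite
because $(1+r)\,r^{d/2-1}\le2r^{(d+1)/2}$ there.

\medskip\noindent\textbf{(a)$\Rightarrow$(b).} This is the classical direction.
The form norm of $h$ is equivalent to the $W^{1,2}$ norm, so $h$ is closable
and $D(h_0)=W^{1,2}(\R^d)$. The kernel bounds are the following result
\cite{Aro}; see also \cite{FS,Str}.

\begin{aronson}
If $C$ is real, symmetric and measurable, and $0<\mu I\le C\le\lambda I$ almost
everywhere, then $S_t$ has a kernel satisfying \eqref{gauss}, with constants
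depending only on $d$, $\mu$ and $\lambda$.
\end{aronson}

Conservativeness under (a) is also classical. For completeness, here is the
standard weighted estimate, in the style of Gaffney \cite{Gaf}. Let
$0\le f\in C_c^\infty(\R^d)$ and $u=(I+H)^{-1}f$, so that
\begin{equation}\label{weak}
 \int(uv+\nabla u\cdot C\nabla v)=\int fv\qquad\text{for all }v\in W^{1,2}(\R^d).
\end{equation}
Take $v=w^2u$, where $w=e^{\varepsilon\min(|x|,n)}$ and
$\varepsilon=(4\lambda)^{-1/2}$. Since $\nabla w\cdot C\nabla w\le w^2/4$, the
cross term satisfies
$|2wu\,\nabla u\cdot C\nabla w|\le\frac12w^2(u^2+\nabla u\cdot C\nabla u)$.
Therefore
\[
 \int w^2(u^2+\mu|\nabla u|^2)\le2\int w^2fu .
\]
The right side is bounded in $n$, because $f$ has compact support. So
$e^{\varepsilon|x|}(|u|+|\nabla u|)\in L_2$, and hence $u,\nabla u\in L_1$. Next
take $v=\eta(\cdot/R)$ in \eqref{weak}, with $\eta\in C_c^\infty(\R^d)$ and
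$\eta(0)=1$, and let $R\to\infty$. This gives
\[
 \|f\|_1=\int u=\int_0^\infty e^{-t}\|S_tf\|_1\,dt .
\]
The function $t\mapsto\|S_tf\|_1$ is nonincreasing and at most $\|f\|_1$, so it
equals $\|f\|_1$ for all $t$. By duality, $S_t\one=\one$. The proof of the
Theorem is complete. \qed

\section{Comparison with the earlier proof}

The proof in \cite{Rob}, following \cite{ERZ}, compares the quotient in
\eqref{spec} with
\[
 \frac1{2t}\iint K_t(x,y)\,|u(x)-u(y)|^2\,dx\,dy .
\]
The two differ by $t^{-1}\int|u|^2(1-S_t\one)$. This is why that proof needs
$S_t\one\le\one$ for one ellipticity bound and $S_t\one=\one$ for the other.
For each bound it then introduces and removes a sequence of cut-off functions,
applies Plancherel's theorem, and lets $t\to0$ to compare $h_0$ with the
Dirichlet integral. A further high-frequency limit recovers $C$.

Here we subtract the quotients for two functions of the same modulus,
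$\varphi$ and $e^{i\theta\cdot x}\varphi$. The term involving $S_t\one$ never
arises, and the limit of the difference is already the average of
$\theta\cdot C\theta$. This removes conservativeness, the action of $S$ on
$L_\infty$, the cut-offs, Plancherel's theorem, the intermediate comparison of
forms and the separate high-frequency limit.

Some ingredients are shared or standard. The spectral formula \eqref{spec} is
used in \cite{ERZ,Rob}, and so are plane waves, in the limit $k\to\infty$. The
order of the steps in Section \ref{sec:upper} (lower bound, closability, upper
bound) is Robinson's. The exact identity \eqref{form} is a case of the IMS
localization formula \cite[Section 3.1]{CFKS}. Formula \eqref{main} is a weak
form of Kolmogorov's description of diffusion coefficients as infinitesimal
second moments.

\paragraph{Constants.}
The constant $\lambda$ in \eqref{upper} is the one produced by Robinson's
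proof, and it is exact when $C$ is a constant multiple of $I$ and $s$ is the
profile of its heat kernel. If the lower bound in (c) also holds, then
$p_t(z)\ge\rho(|z|^2)\int\varphi(x)\varphi(x+\sqrt t\,z)\,dx$, and the last
integral tends to $1$ as $t\downarrow0$. Fatou's lemma, applied to the limit in
\eqref{upper}, then recovers his lower constant
$(2d)^{-1}\int|z|^2\rho(|z|^2)\,dz$.

\paragraph{Growth conditions.}
Since \eqref{gauss} implies (d), the characterizations of strong ellipticity in
Sections 3 and 4 of \cite{Rob} also follow from the Theorem. They hold without
the Tikhonov condition, the T\"acklind condition or Lipschitz regularity of the
coefficients. The criteria given there for conservativeness of operators that
are not strongly elliptic are separate results, which are neither used nor
reproved here.

\end{document}
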